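\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\sys}{sys}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\title{A min-max formula for the Gromov width of disk cotangent bundles of spheres of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit min-max formula for the Gromov width and the Hofer--Zehnder capacity of the disk cotangent bundle of a sphere of revolution with one equator. It requires no convexity or concavity of the associated toric domain, only the absence of short closed geodesics of one type. Without this last assumption, we prove that the Gromov width is at least the length of the shortest closed geodesic, with equality exactly for Zoll metrics. The proofs combine a ball embedding whose two tips can be moved independently with a deformation argument in twisted symplectic homology.
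\end{abstract}

\section{Introduction}

The \emph{Gromov width} $c_{Gr}(X,\omega)$ of a symplectic four-manifold is the supremum of those $c$ for which the ball
\[
B^4(c)=\{(z_1,z_2)\in\C^2\mid \rho_1+\rho_2\le c\},\qquad \rho_i=\pi|z_i|^2,
\]
embeds symplectically into $X$. By Gromov's theorem \cite{Gr} it is a normalized symplectic capacity. It is the smallest one, so it is at most the Hofer--Zehnder capacity $c_{HZ}$, see \cite{HZ}. When $X$ is the unit disk cotangent bundle $D^*S$ of a Riemannian surface, with its canonical form, one would like to read these numbers off the geodesics of $S$.

Ferreira and Ramos \cite{FR} found the Gromov width for the round sphere. Ferreira, Ramos and Vicente \cite{FRV} found it for spheroids and for Zoll spheres of revolution. Their answer for spheroids falls into four cases, and their arguments depend on the convexity or concavity of a curve given by the action variables. Here we find a single formula for an infinite-dimensional class of spheres of revolution in which this curve is neither convex nor concave in general.

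Throughout, $S$ is a smooth sphere with metric $ds^2+r(s)^2d\theta^2$. We say that $S$ has \emph{one equator} if $r$ has a single critical point and this point is nondegenerate. This holds whenever the curvature is positive. Let $R=\max r$, and let $a=2\pi R$ be the length of the equator. For $x\in[0,a]$ we set
\begin{equation}\label{eq:f}
f(x)=2\int_{\{2\pi r(s)\ge x\}}\sqrt{1-\frac{x^2}{4\pi^2r(s)^2}}\;ds,\qquad y(x)=x+f(x).
\end{equation}
The function $f$ decreases from the length $f(0)$ of a closed meridian to $f(a)=0$.

A geodesic with Clairaut constant $x/2\pi\in(0,R)$ oscillates between two parallels. One full oscillation has length $f(x)-xf'(x)$ and turns by the angle $-2\pi f'(x)$ about the axis. If $f'(x)=-m/n$ in lowest terms, the geodesic closes up after $m$ turns and $n$ oscillations, and has length $mx+nf(x)$. We say that it has \emph{type} $(m,n)$. Geodesics of type $(1,n)$ are simple. We call those of type $(2,1)$ \emph{lima\c{c}ons}. Define
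\begin{equation}\label{eq:w}
w_0(f)=\min_{0\le x\le a}\max\Big\{\max_{[0,x]}y,\ x+2f(x)\Big\},\qquad w(S)=\min\{2a,\,w_0(f)\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $S$ be a sphere of revolution with one equator and no lima\c{c}on shorter than $w(S)$. Then
\[
c_{Gr}(D^*S,\omega_{can})=c_{HZ}(D^*S,\omega_{can})=w(S).
\]
\end{theorem}

\begin{rmk}\label{rmk:length}
The number $w_0(f)$ is always the length of a simple closed geodesic: the equator, a meridian, or a geodesic of type $(1,1)$ or $(1,2)$. See Lemma \ref{lem:length}.
\end{rmk}

\begin{cor}\label{cor:main}
Let $S$ have one equator. The formula of Theorem \ref{thm:main} holds in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item The Gauss curvature satisfies $K>1/(4R^2)$.
\item The function $f$ is convex. Then $w(S)=\min_x\,(x+2f(x))$.
\item The function $f$ is concave. Then $w(S)=\min\{f(0),2a\}$.
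\end{enumerate}
\end{cor}

No upper curvature bound is needed in (i), and Example \ref{ex:F} gives a weaker condition that does not involve curvature at all. Oblate and prolate spheroids fall under (ii) and (iii), respectively, and we recover \cite[Theorem 1.2]{FRV}.

The second result makes no assumption on lima\c{c}ons. Let $\sys(S)$ be the length of a shortest closed geodesic, and let
\begin{equation}\label{eq:v}
v(f)=\min_{0\le x_1\le x_2\le a}\max\Big\{2x_1+f(x_1),\ \max_{[x_1,x_2]}y,\ x_2+2f(x_2)\Big\}.
\end{equation}

\begin{theorem}\label{thm:sys}
For every sphere of revolution $S$ with one equator,
\[
\sys(S)\le\min y\le v(f)\le c_{Gr}(D^*S,\omega_{can})\le\min\{w_0(f),\,2\min y\}.
\]
Moreover, $c_{Gr}(D^*S,\omega_{can})=\sys(S)$ if and only if $S$ is Zoll.
\end{theorem}

This is a counterpart for the Gromov width of the sharp systolic inequality for spheres of revolution due to Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS}.

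\begin{rmk}
These results fall short of a formula for all spheres of revolution, let alone all metrics on the sphere. When a short lima\c{c}on exists, the Gromov width can be smaller than $w(S)$, see Example \ref{ex:finger}, and we only obtain the bounds of Theorem \ref{thm:sys}. We do not treat several equators.
\end{rmk}

Besides \cite{FR,FRV}, the closest work is that of Bimmermann and Sohn \cite{BS}. They compute $c_{HZ}$ for all ellipsoids, with lower bounds coming from billiards rather than from embedded balls. They also prove that, for every metric on the sphere, $c_{HZ}(D^*S)$ is at most twice the maximal length in any sweepout of degree one by loops. Applied to the parallels, this gives
\begin{equation}\label{eq:BS}
c_{HZ}(D^*S,\omega_{can})\le 2a.
\end{equation}
We use \eqref{eq:BS} only for the statement about $c_{HZ}$.

\subsection{A toric model and a ball with movable tips}

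On the cotangent bundle of the round unit sphere $S^2$, consider the functions
\[
J=2\pi\,p(\partial_\theta),\qquad G=2\pi\Vert p\Vert .
\]
They satisfy $|J|\le G$. Away from the zero section they generate commuting flows of period one.

We call a smooth function $f:[0,a]\to\R$ \emph{admissible} if $f'<0$, $f(a)=0$, and $y(x)=x+f(x)$ extends to a smooth even function on $[-a,a]$. In particular $f'(0)=-1$. For such $f$ we define $w_0(f)$ and $v(f)$ as above, and we put
\[
X_f=\{\,|J|\le a,\ G\le y(J)\,\}\subset T^*S^2 .
\]
Since $y-xy'=f-xf'>0$ on $[0,a]$, the map $x\mapsto x/y(x)$ is a diffeomorphism from $[-a,a]$ to $[-1,1]$. Hence $X_f$ is a smooth fiberwise star-shaped domain. Disk bundles are taken to be closed.

The theorems follow from three propositions.

\begin{prop}\label{prop:model}
If $S$ has one equator, then the function \eqref{eq:f} is admissible and $D^*S$ is symplectomorphic to $X_f$. The symplectomorphism can be chosen to restrict to a strict contactomorphism of the boundaries.
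\end{prop}

\begin{prop}\label{prop:ball}
If $f$ is admissible and $c<v(f)$, then $B^4(c)$ embeds symplectically into $\interior X_f$.
\end{prop}

For this we cut the ball into a central part, where $\rho_1$ and $\rho_2$ are at most about $c/2$, and two tips. Each tip is a family of disks, multiplied by a circle and indexed by the value of $G$. The disks can be moved inside the reduced spaces of $G$ as fast as we like, so only their areas matter. This replaces the ball packing theorem used in \cite{FRV}.

\begin{prop}\label{prop:upper}
If $f$ is admissible, then
\begin{enumerate}[label=(\alph*)]
\item $c_{HZ}(X_f)\le w_0(f)$,
\item $c_{Gr}(X_f)\le 2\min y$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the three propositions and \eqref{eq:BS},
\[
v(f)\le c_{Gr}(D^*S)\le c_{HZ}(D^*S)\le w(S).
\]
So it suffices to prove that, for all $x_1\le x_2$, the maximum in \eqref{eq:v} is at least $w(S)$.

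Let $\ell(x)=2x+f(x)$. We may assume that $\ell(x_1)<w(S)$, and then $\ell(x_1)<2a=\ell(a)$. Suppose that $\ell(x)>\ell(x_1)$ for some $x<x_1$. Then $\ell$ attains its minimum over $[x,a]$ at an interior point. There $f'=-2$, which gives a lima\c{c}on shorter than $w(S)$, contrary to the hypothesis.

Hence $y\le\ell\le\ell(x_1)$ on $[0,x_1]$. The maximum in \eqref{eq:v} is therefore at least
\[
\max\Big\{\max_{[0,x_2]}y,\ x_2+2f(x_2)\Big\}\ge w_0(f)\ge w(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sys}]
The minimum of $y$ is attained at $0$, at $a$, or at a point where $f'=-1$. In each case it is the length of a closed geodesic. The inequality $\min y\le v(f)$ is clear, and the other two follow from the propositions.

Suppose that $c_{Gr}(D^*S)=\sys(S)$, so that $v(f)=\min y$. Let $(x_1,x_2)$ attain the minimum in \eqref{eq:v}. The three entries there are
\[
y(x_1)+x_1,\qquad \max_{[x_1,x_2]}y,\qquad y(x_2)+f(x_2).
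\]
All three are at most $\min y$. So $x_1=0$, $x_2=a$, and $y$ is constant. By Proposition \ref{prop:model} the geodesic flow of $S$ is conjugate to that of a round sphere, so $S$ is Zoll.

Conversely, if $S$ is Zoll, then $f'$ takes only rational values. Thus $f'\equiv-1$ and $y\equiv a$. Then $\sys(S)=a$ by Proposition \ref{prop:model}, and $v(f)=w_0(f)=a$.
\end{proof}

\noindent{\bf Structure of the paper:} Section \ref{sec:balls} contains the constructions, with the proofs of Corollary \ref{cor:main} and Propositions \ref{prop:model} and \ref{prop:ball}. Section \ref{sec:upper} contains the obstructions, with the proof of Proposition \ref{prop:upper}.

\section{Toric models and balls in the disk cotangent bundles of spheres of revolution}\label{sec:balls}

\subsection{The action function}

Let $S$ have one equator. As in \cite[Chapter 4]{Be}, we define a coordinate $\varphi\in[0,\pi]$, increasing in $s$, by $r=R\sin\varphi$, and we set $z=\cos\varphi$. This change of coordinate is smooth because the equator is nondegenerate. It identifies $S$ with $S^2$, and the metric becomes
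\begin{equation}\label{eq:metric}
F(z)^2d\varphi^2+R^2\sin^2\!\varphi\,d\theta^2,\qquad F(z)=R+(1-z^2)h(z),
\end{equation}
where $h$ is smooth and $F>0$ on $[-1,1]$. Conversely, every such $h$ defines a smooth sphere of revolution with one equator.

Write $u=x/a$ and $k=\sqrt{1-u^2}$. Then
\[
f(x)=2\int_{\{\sin\varphi\ge u\}}F(\cos\varphi)\sqrt{1-u^2/\sin^2\varphi}\;d\varphi .
\]
The constant term $R$ of $F$ contributes $a-x$. In the other term we substitute $z=k\cos\tau$ and obtain
\begin{equation}\label{eq:y}
y(x)=a+k^2\int_0^{2\pi}h(k\cos\tau)\sin^2\tau\,d\tau .
\end{equation}
The right-hand side is smooth and even in $k$. So it is a smooth function of $k^2$, and hence a smooth even function of $x\in[-a,a]$. Moreover, for $0<x<a$,
\begin{equation}\label{eq:fprime}
-f'(x)=\frac1\pi\int_{\{\sin\varphi\ge u\}}\frac{F(\cos\varphi)}{R}\,\frac{u\,d\varphi}{\sin\varphi\sqrt{\sin^2\varphi-u^2}} .
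\end{equation}
This equals $1$ when $F\equiv R$, so $-f'(x)$ is a weighted average of $F/R$. It follows that $f'<0$ on $[0,a]$, and $f$ is admissible.

\begin{lemma}\label{lem:length}
The number $w_0(f)$ is the length of the equator, of a meridian, or of a geodesic of type $(1,1)$ or $(1,2)$.
\end{lemma}

\begin{proof}
Let $x$ attain the minimum in \eqref{eq:w}. Suppose first that $y(x')=w_0(f)$ for some $x'\le x$. If $x'=x$, then $y(x)\ge x+2f(x)$ forces $x=a$, and we get the equator. If $x'<x$, then either $x'=0$ or $y'(x')=0$. We get a meridian or a geodesic of type $(1,1)$.

Otherwise $\max_{[0,x]}y<x+2f(x)=w_0(f)$. Then $x<a$, and $x$ is a local minimum of the function $x+2f(x)$. This function has derivative $-1$ at $0$, so $x>0$ and $f'(x)=-1/2$.
\end{proof}

\begin{ex}\label{ex:F}
If $F<2R$, then \eqref{eq:fprime} gives $f'>-2$. So there are no lima\c{c}ons and Theorem \ref{thm:main} applies, however much $F$ oscillates.

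For instance, let $R=1$ and $h(z)=\epsilon(1-4z^2)$ with $0<\epsilon<1$. Then $y=2\pi+\pi\epsilon u^2(1-u^2)$. Since $y'<1/2$, the function $x+2f=2y-x$ is decreasing, and so $w_0(f)=\max y$. The Gromov width is $2\pi+\pi\epsilon/4$. It is the length of a geodesic of type $(1,1)$, while the equator and the meridians have length $2\pi$.
\end{ex}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(i) Integrating $(r'^2)'=-2Krr'$ from the equator gives $r'^2>(R^2-r^2)/(4R^2)$ away from the equator. There $F=R|\cos\varphi|/|r'|<2R$. By \eqref{eq:fprime} there are no lima\c{c}ons.

(ii) We have $f'\ge f'(0)=-1$. So there are no lima\c{c}ons and $y$ is nondecreasing. Thus $w_0(f)=\min(x+2f)\le a$.

(iii) The function $2x+f(x)$ is concave, so each of its critical values is at least its value $2a$ at $a$. Hence no lima\c{c}on is shorter than $w(S)$. Since $y$ is nonincreasing, $w_0(f)=f(0)$.
\end{proof}

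\subsection{The toric model}

Global action variables for these surfaces go back to Colin de Verdi\`ere \cite{CdV}, see also \cite{Ze,FRV}. We need a model for the whole disk bundle, including the fibers over the poles. We obtain it by Moser's method.

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $M$ be the set of pairs $(q,\xi)$ of orthogonal unit vectors in $\R^3$, identified with the unit cotangent bundle of $S^2$. Let $\alpha_0$ be its contact form and $V$ its Reeb vector field. The fields $\partial_\theta$ and $V$ generate a torus action. Put
\[
z=q_3,\qquad \zeta=\xi_3,\qquad u=(q\times\xi)_3=\alpha_0(\partial_\theta).
\]
The map $(z,\zeta,u):M\to S^2$ is the quotient by the flow of $\partial_\theta$. The flow of $V$ rotates $(z,\zeta)$, with $V(z)=\zeta$.

By \eqref{eq:metric}, the map $(q,\xi)\mapsto R\langle\xi,\cdot\rangle+h(z)\zeta\,dz$ is a diffeomorphism from $M$ to $\partial D^*S$. It pulls the tautological form back to
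\[
\alpha=R\alpha_0+h(z)\zeta\,dz .
\]
Thus $\alpha(\partial_\theta)=Ru$. By \eqref{eq:y}, the integral of $\alpha$ over an orbit of $V$ is $y(au)$.

Next consider the diffeomorphism $u\mapsto au/y(au)$ of $[-1,1]$. The linear isotopy from the identity to it is generated by fields of the form $b_t(u)(1-u^2)\partial_u$. For a suitably scaled bi-invariant metric on $M\cong SO(3)$ we have $|\nabla u|^2=1-u^2$. Hence the fields $b_t(u)\nabla u$ generate a torus-equivariant diffeomorphism $\chi$ of $M$ with $u\circ\chi=au/y(au)$. Following $\chi$ by the fiberwise radial projection gives an equivariant diffeomorphism $M\to\partial X_f$, under which $J=au$ and $G=y(au)$. Let $\alpha'$ be the pullback of the tautological form. Again $\alpha'(\partial_\theta)=Ru$, and the integral of $\alpha'$ over an orbit of $V$ is $y(au)$.

We carry out this construction, and the one below, with $h$ replaced by $\nu h$ for all $\nu\in[0,1]$. Everything depends smoothly on $\nu$. For $\nu=0$ the two parametrizations coincide and $\alpha=\alpha'$. In particular, $\alpha$ and $\alpha'$ always define the same orientation.

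The form $\eta=\alpha'-\alpha$ is invariant under $\partial_\theta$ and vanishes on it, so it is pulled back from a surface. Therefore $\eta\wedge d\eta=0$. If $\beta_t=\alpha+t\eta$, then $\beta_t\wedge d\beta_t$ is affine in $t$, and so $\beta_t$ is a contact form for $t\in[0,1]$.

Let $\phi_\tau$ be the flow of $V$. The function $\eta(V)$ has mean zero on each orbit, so
\[
A=\frac1{2\pi}\int_0^{2\pi}\tau\,\eta(V)\circ\phi_\tau\,d\tau
\]
satisfies $dA(V)=\eta(V)$ and $dA(\partial_\theta)=0$. The Reeb field $R_t$ of $\beta_t$ preserves the function $\beta_t(\partial_\theta)=Ru$. So where $|u|<1$ it is a combination of $V$ and $\partial_\theta$. By continuity, $(dA-\eta)(R_t)=0$ everywhere.

Hence there is a unique field $W_t\in\ker\beta_t$ with $\iota_{W_t}d\beta_t=dA-\eta$. The field $Z_t=W_t-AR_t$ satisfies $\mathcal L_{Z_t}\beta_t=-\eta$, so its time-one map pulls $\alpha'$ back to $\alpha$.

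We have obtained a strict contactomorphism $\partial D^*S\to\partial X_f$ for each $\nu$. The homogeneous extensions form an isotopy of the complement of the zero section. It starts at the identity and preserves the tautological form, so it is generated by homogeneous Hamiltonians. We cut these off very near the zero section. The resulting Hamiltonian diffeomorphism of $T^*S^2$ is unchanged near $\partial D^*S$, and maps $D^*S$ onto $X_f$.
\end{proof}

\subsection{Moving slices}

The next lemma rests on the familiar fact that a family of area-preserving maps lifts to a symplectic map, as in symplectic folding \cite{Sch}. Here the lift only shears a circle coordinate, so it needs no extra room.

Give $(\R/\Z)\times\R\times\C$ the form $dt\wedge d\vartheta+\omega_0$, and write $D(b)=\{\pi|\omega|^2\le b\}$ for the disk of area $b$ in $\C$. From now on we denote the coordinate on $\C$ by $\zeta$. Let $b:[t_0,t_1]\to[0,\infty)$ be affine, and let
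\[
N=\{(\vartheta,t,\zeta)\mid t_0\le t\le t_1,\ \zeta\in D(b(t))\}.
\]

\begin{lemma}\label{lem:slices}
Let $\mathcal U\subset[t_0,t_1]\times\C$ be relatively open, and let $\mu:[t_0,t_1]\to\C$ be a continuous path with graph in $\mathcal U$. Let $C_t$ be the component of $\{\zeta\mid(t,\zeta)\in\mathcal U\}$ containing $\mu(t)$. Assume that $\operatorname{area}(C_t)>b(t)$ for all $t$.

Suppose that a symplectic embedding preserving $t$ is given on the part of $N$ near $t=t_0$, and possibly also near $t=t_1$, and that its $\C$-component takes values in $C_t$. Then there is a symplectic embedding $N\to(\R/\Z)\times\mathcal U$ which preserves $t$ and agrees with the given one near these ends.
\end{lemma}

\begin{proof}
A symplectic map preserving $t$ commutes with translations in $\vartheta$. So it has the form
\begin{equation}\label{eq:lift}
(\vartheta,t,\zeta)\mapsto(\vartheta+\kappa_t(\zeta),\,t,\,\psi_t(\zeta)),
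\end{equation}
where each $\psi_t$ is area-preserving.

Conversely, let $\psi_t$ be a smooth family of area-preserving embeddings of disks slightly larger than $D(b(t))$. The one-forms $\gamma_t=\omega_0(\partial_t\psi_t,d\psi_t(\cdot))$ are closed. The map \eqref{eq:lift} is injective, and it is symplectic exactly when $d\kappa_t=-\gamma_t$. This equation has a solution, unique up to a function of $t$, and we can choose that function to match the given germs. So it suffices to find such a family, with images in $C_t$ and the prescribed germs.

We use two standard consequences of Moser's theorem. A closed disk has an area-preserving embedding into any connected open subset of $\C$ of larger area. Any two such embeddings are isotopic through area-preserving embeddings.

For each $t$, choose such an embedding of a disk slightly larger than $D(b(t))$ into $C_t$. Its image, together with a path joining it to $\mu(t)$ in $C_t$, is compact. Hence the same embedding works for all nearby parameters. We can thus divide $[t_0,t_1]$ into finitely many closed intervals, each carrying a suitable family. Near the ends we use the prescribed families, reparametrized to be constant near the division points.

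At a division point $t$, we join the two embeddings by an isotopy inside $C_t$. Its trace is compact, so we can run it during a short interval around $t$ without leaving $\mathcal U$.
\end{proof}

The complement of the zero section in $T^*S^2$ is $(\C^2\setminus\{0\})/\pm1$ with its standard torus action. This gives equivariant symplectomorphisms
\begin{equation}\label{eq:charts}
\{\pm(\rho_2-\rho_1)>0\}\subset\C^2\ \longrightarrow\ \{\pm J>0\}\subset T^*S^2,
\end{equation}
under which $J=\rho_2-\rho_1$ and $G=\max\{\rho_1,\rho_2\}$. On $\{\rho_2>\rho_1\}$ we shall apply Lemma \ref{lem:slices} in two coordinate systems, both with $\vartheta=\arg z_2/2\pi$:
\[
\text{(A)}\quad t=\rho_2-\rho_1,\ \ \zeta=z_1z_2/|z_2|;\qquad\qquad\text{(B)}\quad t=\rho_2,\ \ \zeta=z_1 .
\]
The set $\{\rho_1>\rho_2\}$ is treated symmetrically. We first join the two maps \eqref{eq:charts} across $\rho_1=\rho_2$.

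\begin{lemma}\label{lem:core}
For $0<\delta<c$ there is a symplectic embedding $\iota:B^4(c)\to T^*S^2$ such that $J\circ\iota=\rho_2-\rho_1$ and
\begin{enumerate}[label=(\roman*)]
\item $\iota$ agrees with \eqref{eq:charts} where $|\rho_2-\rho_1|\ge\delta$,
\item $G\circ\iota<c/2+\delta$ where $|\rho_2-\rho_1|\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $\C^2$ with $T^*\R^2$ by a linear symplectic map such that
\[
\rho_1+\rho_2=\pi(|q|^2+|p|^2),\qquad\rho_2-\rho_1=2\pi(q_1p_2-q_2p_1).
\]
The set $\{\rho_1=\rho_2\}$ is the union of the rotations of the plane $\Pi=\{q_2=p_2=0\}$. The ball meets $\Pi$ in a disk of area $c$. The rectangle
\[
P=\{|q_1|<\pi,\ 2\pi|p_1|<c/2+\delta\}\subset\Pi
\]
has area $c+2\delta$, so it contains a smooth centrally symmetric star-shaped disk of area $c$.

Matching the areas of sectors gives an isotopy of odd, homogeneous, area-preserving maps of $\Pi\setminus\{0\}$ that takes the first disk to the second. We cut off its Hamiltonian near $0$ and near infinity. The result is even, so it equals $H_\tau((q_1+ip_1)^2)$ for some $H_\tau\in C_c^\infty(\C\setminus\{0\})$.

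Let $Q=(q_1+ip_1)^2+(q_2+ip_2)^2$. The Hamiltonian $H_\tau\circ Q$ on $T^*\R^2$ is $O(2)$-invariant. Its flow preserves $\rho_2-\rho_1$, and it is complete because
\[
\pi^2|Q|^2+(\rho_2-\rho_1)^2=(\rho_1+\rho_2)^2 .
\]
Since $\Pi$ is the fixed set of a reflection, the flow preserves $\Pi$, and it restricts there to the isotopy above. So its time-one map sends $B^4(c)\cap\{\rho_1=\rho_2\}$ into the union of the rotations of $P$.

We now compose with the cotangent lift of the exponential map of $S^2$ at a pole, defined for $|q|<\pi$. This lift preserves angular momentum and the norm of radial covectors. By compactness, for some $\delta'\in(0,\delta)$ we obtain an embedding of $B^4(c)\cap\{|\rho_2-\rho_1|\le\delta'\}$ with $J=\rho_2-\rho_1$ and $G<c/2+\delta$.

Finally we apply Lemma \ref{lem:slices} in the coordinates (A), for $t\in[\delta'/2,\delta]$, with
\[
b(t)=\frac{c-t}2,\qquad \mathcal U=\{\pi|\zeta|^2<c/2+\delta-t\},\qquad\mu\equiv0 .
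\]
At one end we prescribe the embedding just constructed, and at the other the map \eqref{eq:charts}. We do the same for $J<0$. The resulting map is injective because it preserves $J$ and is injective on each level of $J$.
\end{proof}

\subsection{The ball embedding}

\begin{lemma}\label{lem:point}
If $c<v(f)$, then $y>c/2$ on $[0,a]$, and there is $x_*\in(0,a)$ such that
\[
y(x_*)>c,\qquad x+2f(x)>c\ \text{ on }[0,x_*],\qquad 2x+f(x)>c\ \text{ on }[x_*,a].
\]
\end{lemma}

\begin{proof}
Let $A_1=\{2x+f(x)\le c\}$ and $A_2=\{x+2f(x)\le c\}$. Taking $x_1=x_2$ in \eqref{eq:v} shows that $v(f)\le2y$ everywhere and that $A_1\cap A_2=\emptyset$. Hence $f(x)>x$ on $A_1$ and $f(x)<x$ on $A_2$.

Put $x_1=\max(A_1\cup\{0\})$ and $x_2=\min(A_2\cup\{a\})$. Since $f(x)-x$ is decreasing, $x_1<x_2$. If we had $y\le c$ on $[x_1,x_2]$, then all three entries in \eqref{eq:v} would be at most $c$, which is impossible. So $y(x_*)>c$ for some $x_*\in(x_1,x_2)$, and this point has the required properties.
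\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Let $x_*$ be as in Lemma \ref{lem:point}. Choose $\delta\in(0,c/2)$ such that $t_0=c/2+\delta<\min y$, and let $\iota$ be as in Lemma \ref{lem:core}. The central part $B^4(c)\cap\{\rho_1,\rho_2\le t_0\}$ is mapped into $\{G\le t_0\}$, which lies in $\interior X_f$.

We modify $\iota$ on the tip $B^4(c)\cap\{\rho_2\ge t_0\}$. There $\rho_2-\rho_1\ge2\delta$, so $\iota$ is the map \eqref{eq:charts} on and near the tip. In the coordinates (B), the tip is the set $N$ for $t\in[t_0,c]$ and $b(t)=c-t$. The set $\interior X_f\cap\{J>0\}$ corresponds to
\[
\mathcal U=\{(t,\zeta)\mid x=t-\pi|\zeta|^2\text{ satisfies }0<x<a\text{ and }y(x)>t\}.
\]
Let $\mu(t)\ge0$ be the point where $x=\min\{t,x_*\}$. Its graph lies in $\mathcal U$, because $y(t)>t$ for $t\le x_*$ and $y(x_*)>c$.

The component $C_t$ is a disk or an annulus, on which $x$ ranges over an interval with endpoints $x_-<x_+$. Its area is $x_+-x_-$. At the left endpoint, either $x_-=0$, or $y(x_-)=t$ and $x_-<x_*$. At the right endpoint, either $x_+=t$, or $y(x_+)=t$ and $x_*<x_+<a$. We check that $t+x_+-x_->c$ in each of the four cases.
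\begin{itemize}
\item If $x_-=0$ and $x_+=t$, this number is $2t>c$.
\item If $x_-=0$ and $y(x_+)=t$, it is $2x_++f(x_+)>c$.
\item If $y(x_-)=t$ and $x_+=t$, it is $x_-+2f(x_-)>c$.
\item If $y(x_-)=y(x_+)=t$, it is $x_++f(x_-)>x_*+f(x_*)>c$.
\end{itemize}
Thus $\operatorname{area}(C_t)>b(t)$. For $t$ near $t_0$, the component $C_t$ is the open disk $\{\pi|\zeta|^2<t\}$, which contains $D(b(t))$. So Lemma \ref{lem:slices} gives an embedding of the tip into $\interior X_f\cap\{J>0\}$ that agrees with $\iota$ near $\rho_2=t_0$ and satisfies $G=\rho_2$.

In the same way we embed the other tip into $\interior X_f\cap\{J<0\}$. The images of the two tips are disjoint. Away from their bases they lie in $\{G>t_0\}$, so they miss the image of the central part.
\end{proof}

\section{Applications of symplectic homology and ball packings}\label{sec:upper}

\subsection{A capacity from twisted symplectic homology}

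We use symplectic homology with local coefficients, following Ritter \cite{Ri} and Albers, Frauenfelder and Oancea \cite{AFO}. Let $\Lambda$ be the free loop space of $S^2$, so that $\pi_1(\Lambda)\cong\Z$. Let $\F$ be the field with four elements, and let $\mathcal L$ be a nontrivial local system of one-dimensional $\F$-vector spaces on $\Lambda$.

A nontrivial rank one local system over a field on a connected $H$-space has zero homology \cite[\S1]{AFO}. We apply this to the based loop space and use the Leray--Serre spectral sequence to get
\begin{equation}\label{eq:vanish}
H_*(\Lambda;\mathcal L)=0 .
\end{equation}

For a smooth fiberwise star-shaped domain $X\subset T^*S^2$, let $SH_*^{<L}(X;\mathcal L)$ be the symplectic homology with action less than $L$, graded by the vertical distribution. Let $\sigma(X)$ be the infimum of those $L$ for which the canonical map
\[
H_4(X,\partial X;\F)\to SH_2^{<L}(X;\mathcal L)
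\]
vanishes. We need the following known facts.
\begin{enumerate}[label=(S\arabic*)]
\item If $X\subset X'$, then $\sigma(X)\le\sigma(X')$. Fiberwise scaling by $s>0$ multiplies $\sigma$ by $s$. Hence $\sigma$ is continuous under $C^0$-small changes of the radial function.
\item $c_{HZ}(X)\le\sigma(X)$. This is Irie's inequality \cite{Ir}; see \cite{AFO} and \cite[\S1.2]{BK} for local coefficients.
\item There are isomorphisms $SH^{<L}_*(D^*S^2;\mathcal L)\cong H_*(\Lambda^{<L};\mathcal L)$, where $\Lambda^{<L}$ consists of the loops of length less than $L$. They are compatible with increasing $L$, and they send the class above to the fundamental class of the constant loops. This is the filtered Viterbo isomorphism \cite{AS,Ab,Ir}.
\item If $\sigma(X)$ is finite, it is the period of a closed Reeb orbit on $\partial X$ with mean index at most $4$.
\end{enumerate}
We recall the reason for (S4). If $\partial X$ is nondegenerate, an orbit $\gamma$ contributes generators in degrees $CZ(\gamma)$ and $CZ(\gamma)+1$. A class of degree $2$ can only die at the action of a generator of degree $3$. So $CZ(\gamma)\le3$, and the mean index is at most $CZ(\gamma)+1\le4$. The general case follows by smooth approximation, using (S1), the Arzel\`a--Ascoli theorem and the continuity of the mean index.

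\begin{lemma}\label{lem:round}
For every $T>0$ we have $\sigma(\{G\le T\})\le T$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $T=2\pi$. Let $\Lambda_j$ be the sublevel set of the energy just above the level of the $j$-fold great circles. For $j\ge1$ these circles form a Morse--Bott manifold $\R P^3$ of index $2j-1$. The system $\mathcal L$ is trivial on it, because $\F^*$ has order $3$. Since $\F$ has characteristic $2$,
\[
H_i(\Lambda_j,\Lambda_{j-1};\mathcal L)\cong H_{i-2j+1}(\R P^3;\F).
\]
Hence $H_3(\Lambda,\Lambda_1;\mathcal L)$ has dimension at most one. By \eqref{eq:vanish}, so does $H_2(\Lambda_1;\mathcal L)$. In the exact sequence
\[
H_2(S^2;\F)\to H_2(\Lambda_1;\mathcal L)\to H_2(\Lambda_1,\Lambda_0;\mathcal L)\cong\F\to H_1(S^2;\F)=0,
\]
the second map is therefore an isomorphism, and the first is zero. The lemma follows from (S3).
\end{proof}

\subsection{The Hofer--Zehnder capacity of \texorpdfstring{$X_f$}{Xf}}

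\begin{lemma}\label{lem:index}
Let $f$ be admissible. A closed Reeb orbit on $\partial X_f$ along which $-1/2<f'(|J|)<0$ has mean index greater than $4$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $J>0$, so that $1/2<y'(J)<1$. The Reeb flow is generated by a homogeneous function of $J$ and $G$. So on the given level of $J$, the Reeb field is a constant positive multiple of $X_G-y'(J)X_J$. One period of the orbit amounts to the flow of $G$ for a time $n>0$, composed with the flow of $J$ for the time $-ny'(J)$.

The linearized flow is the product of the linearizations of these two flows and a unipotent shear. The flow of $J$ preserves the vertical distribution, and neither it nor the shear contributes to the mean index. The flow of $G$ has two conjugate points per period. Hence the mean index is $2n$.

If $J<a$, the torus action is free along the orbit. So $n$ and $ny'(J)$ are integers, which forces $n\ge3$. If $J=a$, then $X_G=X_J$ along the orbit. So $n(1-y'(a))$ is a positive integer, which forces $n>2$.
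\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:upper}(a)]
Let $c>w_0(f)$. By continuity there is $x_0\in(0,a)$ with $y<c$ on $[0,x_0]$ and $x_0+2f(x_0)<c$.

Take a small $\epsilon>0$ and a point $x_1\in(x_0,a)$ very close to $x_0$. We extend the function $f+\epsilon$ from $[0,x_0]$ to a smooth function $\hat f$ on $[0,x_1]$ with
\[
\hat f'<0,\qquad \hat f(x_1)>f(x_0),\qquad-\tfrac12<\hat f'(x_1)<-\tfrac12+\epsilon .
\]
Then $\hat f>f$ on $[0,x_1]$. If $\epsilon$ and $x_1-x_0$ are small enough, we also have
\begin{equation}\label{eq:hat}
x+\hat f(x)<c\ \text{ on }[0,x_1],\qquad x_1+\frac{\hat f(x_1)}{|\hat f'(x_1)|}<c .
\end{equation}

Let $\mathcal F$ be the set of admissible functions, on intervals of any length, which extend $\hat f$ and whose derivative lies in $(-1/2,0)$ for $x\ge x_1$. Their inverse functions on $[0,\hat f(x_1)]$ form a convex set. So any two elements of $\mathcal F$ are joined by a path in $\mathcal F$ along which the domains vary continuously.

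We claim that $\sigma(X_g)$ does not depend on $g\in\mathcal F$. It is finite by (S1) and Lemma \ref{lem:round}. By (S4) and Lemma \ref{lem:index}, it is the period of an orbit in $\partial X_g\cap\{|J|\le x_1\}$. This part of the boundary does not depend on $g$, and its set of periods is nowhere dense. Since $\sigma$ is continuous, the claim follows.

By \eqref{eq:hat}, there is $g_0\in\mathcal F$ whose zero $a_0$ is less than $c$: keep the slope close to $\hat f'(x_1)$. The function $x+g_0(x)$ increases on $[x_1,a_0]$ to the value $a_0$. So $X_{g_0}\subset\{G\le c\}$.

There is also $g_1\in\mathcal F$ that is defined and greater than $f(x_1)$ on $[x_1,a]$: bring the slope close to zero quickly. Then $X_f\subset X_{g_1}$. Using (S1), (S2) and Lemma \ref{lem:round}, we conclude that
\[
c_{HZ}(X_f)\le\sigma(X_{g_1})=\sigma(X_{g_0})\le c .\qedhere
\]
\end{proof}

\subsection{A packing obstruction}

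\begin{proof}[Proof of Proposition \ref{prop:upper}(b)]
Fix $x\in[0,a]$ and $T>\max y$. The symplectic cut of $\{G\le T\}$ is $S^2\times S^2$, with both factors of area $T$. Since $f$ is decreasing, the two sets
\[
\{\pm J>x,\ \ G-|J|>f(x),\ \ G<T\}
\]
are disjoint from $X_f$ and from each other. Each is the product of a torus with an open standard triangle of size $T-y(x)$. By Traynor's construction \cite{Tr}, each contains $B^4(b)$ for every $b<T-y(x)$.

Suppose that $B^4(c)$ embeds into $X_f$. We blow up the three disjoint balls, and denote the exceptional classes by $E_1,E_2,E_3$ and the classes of the two factors by $A_1,A_2$. The class $A_1+A_2-E_1-E_2-E_3$ is exceptional. Such a class has positive area for every blow-up form \cite{MP}. Hence $2T-2b-c>0$. Letting $b\to T-y(x)$ gives $c\le2y(x)$.
\end{proof}

\begin{ex}\label{ex:finger}
The hypothesis on lima\c{c}ons cannot be dropped from Theorem \ref{thm:main}. Start with an oblate spheroid, and choose $x_0\in(0,a)$ with $y(x_0)<a$. Add to $h$ a nonnegative function supported in $\{z>\sqrt{1-x_0^2/a^2}\}$, so large that $f(0)>2a$. This attaches a long finger at one pole.

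By \eqref{eq:y}, the value $y(x_0)$ is unchanged. Since $w_0(f)\ge f(0)$, we have $w(S)=2a$. On the other hand, Theorem \ref{thm:sys} gives $c_{Gr}(D^*S)\le2y(x_0)<2a$.
\end{ex}

\end{document}
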